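\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator*{\Res}{Res}

\title{Exact Keplerian Scattering, Rainbow Effect and Gravitational Lensing in a Space with Minimal Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Kepler scattering problem for Kempf's deformed Poisson brackets to all orders in both deformation parameters $\beta$ and $\beta'$. For any $\beta>0$ the deflection in a head-on collision tends to $\pi\beta/[3(\beta+\beta')]$ instead of $\pi$, and backscattering is forbidden. We prove that the scattering angle has exactly one maximum (a rainbow) below the energy $E_c=(2\beta+5\beta')/[4m\beta(\beta+\beta')]$ and is monotonic in the impact parameter otherwise. The known first-order formula is recovered and shown to refer to auxiliary variables. At a given speed and impact parameter the correction has the opposite sign for eccentricities above $2.79$, so a minimal length strengthens weak lensing. Finally, we propose a relativistic extension that includes photons and preserves the weak equivalence principle. Within it, the Cassini measurement bounds the mass-independent deformation constant about $2700$ times more tightly than the earlier estimate from an Einstein ring.
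\end{abstract}

\section{Introduction}

The idea that distances cannot be resolved below some finite scale appears both in string theory and in thought experiments on quantum gravity~\cite{GrossMende,Maggiore}. A simple way to build such a minimal length into mechanics is to deform the Heisenberg algebra~\cite{KMM,Kempf}, a construction that goes back to Snyder~\cite{Snyder}. Kempf's algebra contains two parameters $\beta,\beta'\geq0$, and in three dimensions it leads to the minimal length
\begin{equation}\label{lmin}
\ell_{\min}=\hbar\sqrt{3\beta+\beta'}.
\end{equation}
Its classical limit is given by the Poisson brackets
\begin{equation}\label{PB}
\begin{aligned}
\{X_i,P_j\}&=f\delta_{ij}+\beta'P_iP_j,\qquad \{P_i,P_j\}=0,\\
\{X_i,X_j\}&=\Lambda\,(P_iX_j-P_jX_i),
\end{aligned}
\end{equation}
where we use the abbreviations
\begin{equation}
f=1+\beta P^2,\qquad F=1+(\beta+\beta')P^2,\qquad \Lambda=\frac{2\beta F}{f}-\beta'.
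\end{equation}

Quantum problems studied with this algebra include the oscillator~\cite{Chang}, the hydrogen atom~\cite{Brau,Stetsko} and scattering in the Born approximation~\cite{StetskoTkachuk}. At the classical level, most work on the Kepler problem concerns bound orbits~\cite{Benczik,Silagadze,Leiva}. Benczik et al.~\cite{Benczik} reduced central motion to a radial quadrature. They integrated it for bound Kepler orbits when one of the two parameters vanishes, and obtained a limit from the precession of Mercury. Leznov and Mostovoy~\cite{Leznov} solved a related problem in which the Hamiltonian is modified so as to keep a Runge--Lenz vector.

If $\beta$ and $\beta'$ are the same for all bodies, free fall depends on the mass. The weak equivalence principle is recovered under the condition~\cite{Quesne,Tkachuk}
\begin{equation}\label{mass}
\beta=\frac{\gamma}{m^2},\qquad \beta'=\frac{\gamma'}{m^2},
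\end{equation}
with universal constants $\gamma$ and $\gamma'$.

Unbounded orbits were recently considered by Samar and Seniak~\cite{SS}. From the precession of the Hamilton vector they found, to first order in the deformation,
\begin{equation}\label{SS}
\Delta\theta=-\frac{GMm^2}{b}\left(2\beta+3\beta'+\frac{(4\beta+2\beta')\varphi_0}{\sqrt{e^2-1}}+\frac{2\beta-\beta'}{e^2}\right),
\end{equation}
where $b$ is the impact parameter, $e$ is the eccentricity and $\varphi_0=\pi-\arccos(1/e)$. They concluded that a minimal length reduces the deflection. Extrapolating Eq.~(\ref{SS}) to light, they obtained $\gamma\leq3.38\times10^{-19}\,\mathrm{s^2/m^2}$ for $\gamma'=\gamma$. Light deflection and the Cassini time delay had been used earlier by Guo, Wang and Yang~\cite{Guo}. Their calculation is of first order, with $\beta'=2\beta$ and a constant $\beta$, so the effect depends on the photon energy. An approach based on a deformed metric is given in~\cite{Scardigli}.

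Equation~(\ref{SS}) diverges for close encounters, and it says nothing about strong deformation. Here we obtain the scattering angle for all values of the parameters and determine the shape of its dependence on the impact parameter. We use the classical hodograph method, that is, we follow the orbit in momentum space. This method suits the brackets (\ref{PB}) because the momenta commute.

In Sec.~2 we derive the exact scattering angle and compare it with Eq.~(\ref{SS}). In Sec.~3 we study the largest possible deflection and the rainbow. Sec.~4 deals with the propagation of light and with estimates of the minimal length. Sec.~5 contains the conclusions.

\section{Exact scattering angle}

We begin with a general Hamiltonian $H(R,P)$, where $R=|\vec X|$ and $P=|\vec P|$, since the result will also be needed for light. Subscripts on $H$ denote partial derivatives. We assume that $H_R>0$, $H_P>0$, and $H_R=O(R^{-2})$ at large distances. If $\psi$ is the angle between $\vec X$ and $\vec P$, the equations of motion are
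\begin{align}
\dot{\vec X}&=FH_P\frac{\vec P}{P}+\Lambda H_R\big(R\vec P-P\cos\psi\,\vec X\big),\label{Xdot}\\
\dot{\vec P}&=-H_R\Big(f\frac{\vec X}{R}+\beta'P\cos\psi\,\vec P\Big).\label{Pdot}
\end{align}
The vector $\vec L=\vec X\times\vec P/f$ generates rotations and is conserved~\cite{Benczik}, so the motion is planar. Denoting the polar angle of $\vec P$ by $\chi$, we have from Eq.~(\ref{Pdot})
\begin{equation}\label{hod}
\dot P=-FH_R\cos\psi,\qquad P\dot\chi=fH_R\sin\psi.
\end{equation}

Conservation of energy makes $R$ a decreasing function $R(P)$, which becomes infinite at the asymptotic momentum $P_\infty$. Conservation of $L>0$ then gives
\begin{equation}\label{s}
\sin\psi=s(P)\equiv\frac{Lf}{PR(P)}.
\end{equation}
Suppose that $s'(P)>0$ from $P_\infty$ up to the value where $s=1$. This will be the case in both of our applications. Then $P$ is bounded and the particle never reaches the center. Differentiating Eq.~(\ref{s}), we find
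\begin{equation}\label{psidot}
\dot\psi=-FH_R\,s'(P).
\end{equation}
This also holds at $\psi=\pi/2$, where Eqs.~(\ref{Xdot}) and (\ref{Pdot}) give directly
\[
-RP\dot\psi=\frac{d(\vec X\cdot\vec P)}{dt}=F\Big[PH_P+RH_R\Big(\frac{2\beta P^2}{f}-1\Big)\Big]=FH_RRPs'.
\]
Thus $\psi$ decreases monotonically from $\pi$ to $0$ along the orbit.

At infinity the last term of Eq.~(\ref{Xdot}) vanishes, so the velocity is parallel to $\vec P$ and the scattering angle $\theta$ is the total change of $\chi$. Since $\dot\chi=O(R^{-3})$, the quantity $R\sin\psi$ tends to the distance between the asymptote and the center. The asymptotic speed and the impact parameter are therefore
\begin{equation}\label{vb}
v_\infty=F_\infty H_P\big|_\infty,\qquad b=\frac{Lf_\infty}{P_\infty},
\end{equation}
where $f_\infty$ and $F_\infty$ are taken at $P=P_\infty$. Dividing $\dot\chi$ by $\dot\psi$, we obtain
\begin{equation}\label{master}
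\theta=2\int_0^{\pi/2}\frac{f}{F}\,\frac{s}{Ps'}\,d\psi,
\end{equation}
with $P(\psi)$ defined by Eq.~(\ref{s}).

We now turn to the Kepler problem
\begin{equation}
H=\frac{P^2}{2m}-\frac{\alpha}{R}=E>0,\qquad \alpha=GMm,
\end{equation}
for which $P_\infty^2=2mE$ and $R=2m\alpha/(P^2-P_\infty^2)$. It is convenient to introduce
\begin{equation}
y=\frac{P^2}{P_\infty^2},\qquad \varepsilon=\beta P_\infty^2,\qquad \varepsilon'=\beta'P_\infty^2,\qquad k=\frac{2Eb}{\alpha},
\end{equation}
so that $f=1+\varepsilon y$ and $F=1+(\varepsilon+\varepsilon')y$. Equation~(\ref{s}) becomes
\begin{equation}\label{sigma}
\sin\psi=k\sigma,\qquad \sigma(y)=\frac{f}{f_\infty}\,\frac{y-1}{2\sqrt y}.
\end{equation}
The function $\sigma(y)$ has a positive derivative for $y\geq1$ and grows from $0$ to $\infty$. Substitution into Eq.~(\ref{master}) gives the exact scattering angle
\begin{equation}\label{exact}
\theta=\int_0^{\pi/2}g\Big(\frac{\sin\psi}{k}\Big)d\psi,
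\end{equation}
where $g(\sigma)$ is defined through Eq.~(\ref{sigma}) by
\begin{equation}\label{g}
g=\frac fF\,\frac{d\ln y}{d\ln\sigma}=\frac{2(y-1)f^2}{F\,[(y+1)f+2\varepsilon y(y-1)]}.
\end{equation}
Taking $y$ as the variable, we can also write it as the elliptic integral
\begin{equation}\label{elliptic}
\theta=\int_1^{y_*}\frac{k\,(y-1)f^2\,dy}{yF\sqrt{4f_\infty^2\,y-k^2(y-1)^2f^2}},\qquad k\sigma(y_*)=1.
\end{equation}
Without deformation,
\begin{equation}
y=y_0=\big(\sigma+\sqrt{1+\sigma^2}\big)^2,\qquad g=g_0=\frac{2(y_0-1)}{y_0+1}=\frac{2\sigma}{\sqrt{1+\sigma^2}},
\end{equation}
and we recover $\theta_0(k)=2\arccot k$. The eccentricity of this orbit is $e=\sqrt{1+k^2}$, and $\varphi_0=(\pi+\theta_0)/2$.

The function $g$ is analytic at $\sigma=0$. By Cauchy's formula, the coefficient of $\sigma^j$ in its Taylor series is the residue of $f/(yF\sigma^j)$ at $y=1$. With $w_j=\int_0^{\pi/2}\sin^j\psi\,d\psi$, we obtain a series that converges for sufficiently large $k$,
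\begin{align}
\theta&=\sum_{j=1}^\infty\frac{w_j}{(j-1)!}\Big(\frac{2f_\infty}{k}\Big)^j\frac{d^{j-1}}{dy^{j-1}}\bigg[\frac{y^{j/2-1}}{Ff^{j-1}}\bigg]_{y=1}\nonumber\\
&=\frac{f_\infty}{F_\infty}\,\frac2k-\frac{\pi\,[(\varepsilon+\varepsilon')f_\infty+\varepsilon F_\infty]}{F_\infty^2k^2}+\dots\label{series}
\end{align}
Each term is exact in $\beta$ and $\beta'$.

The sign of the minimal length effect depends on what is held fixed. Since $f\geq f_\infty$, Eq.~(\ref{sigma}) gives $y\leq y_0$ at the same $\sigma$. Equation~(\ref{g}) then yields $g\leq2(y-1)/(y+1)\leq g_0$, and the first inequality is strict for $y>1$ unless $\beta=\beta'=0$. Hence, \emph{at a given energy and impact parameter},
\begin{equation}\label{less}
0<\theta<\theta_0(k)<\pi
\end{equation}
for every nonzero deformation. What is observed in astronomy, however, is the speed $v_\infty=F_\infty P_\infty/m$. The undeformed orbit with the same $v_\infty$ and $b$ has the parameter
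\begin{equation}\label{kv}
k_v=\frac{bv_\infty^2}{GM}=F_\infty^2k.
\end{equation}
From Eq.~(\ref{series}) we find that, \emph{at a given speed and impact parameter},
\begin{equation}\label{more}
\lim_{b\to\infty}\frac{\theta}{\theta_0(k_v)}=f_\infty F_\infty>1.
\end{equation}
Distant orbits are thus bent more strongly than in ordinary space.

Let us now extract the first-order correction for arbitrary $k$. At fixed $\sigma$, Eq.~(\ref{sigma}) gives $\delta\ln y=-\varepsilon(y_0-1)g_0$, so that
\[
\delta g=-\varepsilon\,\sigma\frac{d}{d\sigma}\big[(y_0-1)g_0\big]-\varepsilon'y_0g_0.
\]
Under the integral (\ref{exact}) the operator $\sigma\,d/d\sigma$ acts as $-k\,\partial_k$. Therefore $\delta\theta=\varepsilon k\,\partial_k(S-\theta_0)-\varepsilon'S$, where
\[
S=\int_0^{\pi/2}y_0g_0\,d\psi=\int_0^{\pi/2}\big(4\sigma^2+4\sigma\sqrt{1+\sigma^2}-g_0\big)d\psi=\frac{2\varphi_0}{k^2}+\frac2k.
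\]
Using $\partial_k\theta_0=-2/e^2$, we obtain
\begin{equation}\label{first}
\theta=\theta_0(k)-\frac{(4\varepsilon+2\varepsilon')\varphi_0}{k^2}-\frac{4\varepsilon}{ke^2}-\frac{2\varepsilon'}{k}+O(\zeta^2\theta_0),
\end{equation}
where $\zeta=(\varepsilon+\varepsilon')(e+1)/(e-1)$.

The remainder is uniform in $k$ for $\zeta\leq1$. To see this, replace $\varepsilon,\varepsilon'$ by $\lambda\varepsilon,\lambda\varepsilon'$ with $0\leq\lambda\leq1$, and put $y=\exp(2\eta)$, $u=\tanh\eta$. At fixed $\sigma$ we have
\[
g=\frac{2uf^2}{F(f+2u\lambda\varepsilon y)},\qquad
\frac{\partial\eta}{\partial\lambda}=-\frac{u\,\varepsilon(y-1)}{f_\infty(f+2u\lambda\varepsilon y)}.
\]
All denominators are at least one. Each derivative with respect to $\lambda$ keeps the overall factor $u$ and brings a factor $\varepsilon$, $\varepsilon y$ or $\varepsilon'y$. These factors do not exceed $\zeta$, because $y\leq y_0\leq(e+1)/(e-1)$ on the orbit. Since $2u\leq g_0$, we get $|\partial_\lambda^2g|\leq\mathrm{const}\cdot\zeta^2g_0$, and Taylor's formula gives the stated remainder.

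To pass to a given speed, we add $\theta_0(k)-\theta_0(k_v)\simeq4(\varepsilon+\varepsilon')k/e^2$ to the correction in Eq.~(\ref{first}). The two parameters then combine, and to the same accuracy
\begin{equation}\label{firstv}
\theta-\theta_0(k_v)=\frac{2GMm^2}{b}\,(2\beta+\beta')\left(1-\frac{2}{e^2}-\frac{\varphi_0}{\sqrt{e^2-1}}\right).
\end{equation}
The combination $2\beta+\beta'$ is the one that governs the perihelion shift~\cite{Benczik}. The last bracket increases strictly from $-\infty$ to $1$ as $e$ grows, and it vanishes at $e\approx2.79$, where $\theta_0\approx42^\circ$. The deflection is reduced for smaller eccentricities and increased for larger ones.

We can now explain the difference from Eq.~(\ref{SS}). That formula was derived with canonical variables $x_i,p_i$, defined to first order by $X_i=x_i[1+(\beta-\beta'/2)p^2]$ and $P_i=p_i(1+\beta'p^2/2)$. The speed and the impact parameter were identified with $p_\infty/m$ and $L/p_\infty$. According to Eq.~(\ref{vb}), the actual values are
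\[
v_\infty=\frac{p_\infty}{m}\Big(1+\varepsilon+\frac32\varepsilon'\Big),\qquad
b=\frac{L}{p_\infty}\Big(1+\varepsilon-\frac12\varepsilon'\Big).
\]
Thus $k_v$ exceeds its auxiliary counterpart by the factor $1+3\varepsilon+5\varepsilon'/2$, which changes $\theta_0$ by $-(6\varepsilon+5\varepsilon')k/e^2$. Adding this term to Eq.~(\ref{firstv}) reproduces Eq.~(\ref{SS}) exactly. So Eq.~(\ref{SS}) is correct at fixed $p_\infty$ and $L$, but a comparison at the observed speed and impact parameter requires Eq.~(\ref{firstv}).

\section{Rainbow scattering in the presence of a minimal length}

In ordinary space the deflection grows monotonically to $\pi$ as $b\to0$. We now examine what replaces this behavior when $\beta>0$. The energy is fixed throughout, and we put
\begin{equation}
z=y-1,\qquad A=1+\frac1\varepsilon,\qquad B=1+\frac1{\varepsilon+\varepsilon'},\qquad r=\frac{\beta}{\beta+\beta'},
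\end{equation}
so that $1<B\leq A$. With $Q=3z^2+(A+4)z+2A$, Eqs.~(\ref{sigma}) and (\ref{g}) read
\begin{gather}
\sigma=\frac{z(z+A)}{2A\sqrt{1+z}},\qquad \frac{d\ln\sigma}{dz}=\frac{Q}{2z(z+A)(1+z)},\label{sz}\\
g=\frac{2r}{W},\qquad W=\frac{(z+B)\,Q}{z(z+A)^2}.\label{W}
\end{gather}
The function $g$ is bounded and tends to $2r/3$ as $\sigma\to\infty$. By dominated convergence, the head-on limit of Eq.~(\ref{exact}) is
\begin{equation}\label{headon}
\theta_h=\lim_{b\to0}\theta=\frac{\pi\beta}{3(\beta+\beta')}.
\end{equation}
It depends neither on the energy nor on the overall size of the deformation. It equals $60^\circ$ for the Snyder case $\beta'=0$ and $20^\circ$ for $\beta'=2\beta$. The limits $b\to0$ and $\beta,\beta'\to0$ do not commute, so this result cannot be seen at any finite order of perturbation theory.

To find the behavior between $b=0$ and $b=\infty$, we set $\rho=1/k$ and differentiate Eq.~(\ref{exact}):
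\begin{equation}\label{I}
I(\rho)\equiv\rho^2\frac{d\theta}{d\rho}=\int_0^\rho\frac{\sigma g'(\sigma)\,d\sigma}{\sqrt{1-\sigma^2/\rho^2}}.
\end{equation}
The sign of $g'$ follows from the decomposition
\[
W=3+\frac{2B}{Az}-\frac{C+2B/A}{z+A}+\frac{2(A-B)(A-1)}{(z+A)^2},\qquad C=5A-3B-4,
\]
which gives
\begin{equation}\label{V}
V\equiv(z+A)^2\frac{dW}{dz}=C-\frac{4B}{z}-\frac{2AB}{z^2}-U,\qquad U=\frac{4(A-B)(A-1)}{z+A}.
\end{equation}
Thus $V$ increases strictly from $-\infty$ to $C$, and $g'$ has the sign of $-V$. Since $C=5/\varepsilon-3/(\varepsilon+\varepsilon')-2$, the condition $C>0$ is equivalent to
\begin{equation}\label{Ec}
E<E_c=\frac{2\beta+5\beta'}{4m\beta(\beta+\beta')}.
\end{equation}
For $E\geq E_c$ we have $g'>0$ everywhere. Then $I>0$, and $\theta$ decreases strictly with $b$.

For $E<E_c$ the derivative $g'$ changes sign once, from plus to minus, at some $\sigma_1$. Hence $I>0$ for $\rho\leq\sigma_1$. We shall show that $I$ has exactly one zero. For this purpose we introduce
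\begin{gather}
N=-\sigma^3g'(\sigma)=\frac{r}{A^2}\,\frac{z^5(z+A)^5\,V}{(z+B)^2Q^3},\label{N}\\
K(\rho)=\int_0^\rho\sigma g'\,d\sigma=\rho g(\rho)-\int_0^\rho g\,d\sigma.\label{K}
\end{gather}
The weight in Eq.~(\ref{I}) increases with $\sigma$. Therefore, for $\rho>\sigma_1$,
\begin{equation}\label{IK}
I(\rho)\leq\frac{K(\rho)}{\sqrt{1-\sigma_1^2/\rho^2}}.
\end{equation}
The function $K$ decreases for $\rho>\sigma_1$. It tends to $-\infty$, because $\sigma g'\sim-\mathrm{const}\cdot\sigma^{-2/3}$ by Eqs.~(\ref{sz}) and (\ref{N}). So $I$ is negative for large $\rho$ and has at least one zero.

Next we split the integral (\ref{I}) at $\sigma_1$ and integrate the second part by parts, using $N(\sigma_1)=0$:
\begin{equation}\label{split}
I(\rho)=\int_0^{\sigma_1}\frac{\sigma g'\,d\sigma}{\sqrt{1-\sigma^2/\rho^2}}-\int_{\sigma_1}^\rho\frac{dN}{d\sigma}\sqrt{1-\frac{\sigma^2}{\rho^2}}\;\frac{d\sigma}{\sigma}.
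\end{equation}
The first integral decreases with $\rho$. It follows that $I'(\rho)<0$ whenever $N$ is increasing on $(\sigma_1,\rho)$.

We therefore estimate $\Gamma=d\ln N/d\ln z$ in the region $\sigma>\sigma_1$, where $V>0$. In terms of $\xi=z/A$ and $\delta=B/A\leq1$, and with $Q>3z^2+Az$, we have
\begin{align}
\Gamma&=\frac{2B}{z+B}+\frac{5z}{z+A}-\frac{3(3z^2-2A)}{Q}+\frac zV\frac{dV}{dz}\nonumber\\
&>\frac{2\delta}{\xi+\delta}+\frac{\xi(6\xi-4)}{(1+\xi)(1+3\xi)}+\frac zV\frac{dV}{dz}.\label{Gamma}
\end{align}
This is positive for $\xi\geq2/3$. For smaller $\xi$ the last term is needed. Equation~(\ref{V}) gives $z\,dV/dz>U\xi/(1+\xi)$ and $0<V<C-U$. Moreover,
\begin{align*}
(z+A)\,U&\geq4A^2(1-\delta)^2,\\
(z+A)(C-U)&=Cz+A^2+AB-4B<A^2(1+\delta)(1+5\xi).
\end{align*}
Since $(1-\delta)^2\geq(1+\delta)(1-3\delta)$, we obtain
\[
\frac zV\frac{dV}{dz}>\frac{4\xi(1-3\delta)}{(1+\xi)(1+5\xi)}.
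\]
We insert this in Eq.~(\ref{Gamma}) and use $1/(1+\xi)\leq1/(\xi+\delta)$ in the term proportional to $-3\delta$. The result is
\begin{equation}
\frac{1+5\xi}{2}\,\Gamma>\frac{\delta(1-\xi)}{\xi+\delta}-\frac{\xi^2(1-15\xi)}{(1+\xi)(1+3\xi)}.
\end{equation}
The right-hand side is positive for $1/15\leq\xi<2/3$. If $\xi<1/15$ and $z\leq100B$, it exceeds $14/1515-1/225>0$. Consequently, $N$ is increasing for $\sigma>\sigma_1$, except possibly where $100B<z<A/15$. If $A\leq1500B$, this interval is empty and $I'<0$ for all $\rho>\sigma_1$.

It remains to treat $A>1500B$. Let $\sigma_2$ correspond to $z_2=100B<A/15$. From Eqs.~(\ref{sz}) and (\ref{W}), with $B>1$,
\[
\int_0^{\sigma_2}g\,d\sigma=\frac{r}{2A}\int_0^{z_2}\frac{z(z+A)^2\,dz}{(z+B)(1+z)^{3/2}}
>\frac{rA}{2\sqrt B}\int_0^{100}\frac{t\,dt}{(1+t)^{5/2}}>\frac{rA}{2\sqrt B},
\]
since the last integral is larger than $4/3-2/10$. On the other hand, $Q>z(z+A)$ implies
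\[
\sigma_2\,g(\sigma_2)<\frac{r(z_2+A)^2}{A\sqrt{z_2}}<\Big(\frac{16}{15}\Big)^2\frac{rA}{10\sqrt B}<\frac{rA}{2\sqrt B}.
\]
Hence $K(\sigma_2)<0$, and in particular $\sigma_2>\sigma_1$. By Eq.~(\ref{IK}), $I<0$ for all $\rho\geq\sigma_2$, while $I'<0$ on $(\sigma_1,\sigma_2)$ by Eq.~(\ref{split}). In both cases $I$ has a single zero, and this zero is simple.

We have thus proved the following for all $\beta>0$ and $\beta'\geq0$. \emph{If $E\geq E_c$, the scattering angle decreases strictly from $\theta_h$ to zero as $b$ increases. If $E<E_c$, it rises from $\theta_h$ to a unique nondegenerate maximum $\theta_r<\pi$ and then decreases to zero.}

A maximum of this kind is known as a rainbow~\cite{FordWheeler}. For $E<E_c$, each angle between $\theta_h$ and $\theta_r$ is reached from exactly two impact parameters. The classical cross section $\sum b/(\sin\theta\,|d\theta/db|)$ diverges as $(\theta_r-\theta)^{-1/2}$ and vanishes for $\theta>\theta_r$. For $E\geq E_c$ it vanishes for $\theta>\theta_h$. At every energy there is therefore a backward cone that no particle enters.

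For weak deformation the size of this cone follows from Eq.~(\ref{first}). Put $k_r=[2\pi(2\varepsilon+\varepsilon')]^{1/3}$ and $k=k_rt$ with $1/2\leq t\leq2$. Then $\zeta=O(k_r)$, and
\[
\theta=\pi-k_r\big(2t+t^{-2}\big)+O(k_r^2).
\]
The bracket has its minimum, equal to $3$, at $t=1$. Since the maximum of $\theta$ is unique, it lies in this interval for small $k_r$, and
\begin{equation}\label{rainbow}
\theta_r=\pi-3\big[4\pi mE\,(2\beta+\beta')\big]^{1/3}+O\big((\varepsilon+\varepsilon')^{2/3}\big).
\end{equation}
The forbidden cone opens as the cube root of the deformation parameters.

\section{Gravitational lensing in the presence of a minimal length}

Condition (\ref{mass}) has no meaning for $m=0$, so an additional assumption is needed for light. We propose to replace the mass by $\mathcal E/c^2$, where $\mathcal E$ is the conserved energy including the rest energy:
\begin{equation}\label{energy}
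\beta=\frac{\gamma c^4}{\mathcal E^2},\qquad \beta'=\frac{\gamma'c^4}{\mathcal E^2}.
\end{equation}
We leave the brackets of the time $t$ with $\vec P$ and $\mathcal E$ undeformed. Explicitly, we take canonical pairs $\{q_i,P_j\}=\delta_{ij}$ and $\{t,\mathcal E\}=-1$, and define
\begin{equation}\label{real}
\vec X=f\vec q+\beta'\vec P\,(\vec P\cdot\vec q).
\end{equation}
This is Kempf's representation~\cite{Kempf} with parameters depending on $\mathcal E$. Because $\mathcal E$ commutes with $\vec X$ and $\vec P$, the brackets (\ref{PB}) still hold, and the Jacobi identity is automatic.

We regard $\vec X$ as the isotropic coordinates of the Schwarzschild metric. With $\mu=GM/c^2$, the motion in a parameter $\tau$ is generated by the constraint $H-\mathcal E=0$, where
\begin{equation}\label{Hrel}
H=\frac{1-\mu/2R}{1+\mu/2R}\sqrt{m^2c^4+\frac{c^2P^2}{(1+\mu/2R)^4}}.
\end{equation}
A common rescaling of $\vec P$, $\mathcal E$ and $m$ leaves $\vec X$ unchanged and maps solutions to solutions. Hence free fall is independent of the mass, and light rays are independent of the frequency. For slow bodies $\mathcal E\simeq mc^2$, and we return to condition (\ref{mass}) and to the problem of Sec.~2. In particular, the value of $GM$ inferred from planets changes only by a negligible relative amount of order $(\gamma+\gamma')v^2$.

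For a photon,
\begin{equation}
H=\frac{cP}{n},\qquad n=\frac{(1+\mu/2R)^3}{1-\mu/2R}=1+\frac{2\mu}{R}+\frac{7\mu^2}{4R^2}+\dots,
\end{equation}
so that $P=nP_\infty$, $\varepsilon=\gamma c^2$ and $\varepsilon'=\gamma'c^2$. By Eq.~(\ref{vb}), all free photons travel with the speed
\begin{equation}
c_*=F_\infty c.
\end{equation}
It is $c_*$, rather than the parameter $c$, that is the measured speed of light.

Equations~(\ref{Xdot}) and (\ref{Pdot}) hold with $\tau$ as the time, so the deflection at large $b$ is given by Eq.~(\ref{master}) with $s=bf/(f_\infty nR)$. We expand it as in Eq.~(\ref{series}), using $R=2\mu/(n-1)+7\mu/8+O(n-1)$, and find
\begin{align}
\theta&=2\sum_{j=1}^\infty\frac{w_j}{b^j}\Res_{n=1}\bigg[\frac{f}{nF}\Big(\frac{f_\infty nR}{f}\Big)^j\bigg]\nonumber\\
&=\frac{f_\infty}{F_\infty}\bigg[\frac{4\mu}{b}+\pi\Big(\frac{15}{4}-\frac{4\varepsilon}{f_\infty}-\frac{4(\varepsilon+\varepsilon')}{F_\infty}\Big)\frac{\mu^2}{b^2}+\dots\bigg].
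\end{align}
Without deformation these are the first two terms of the Schwarzschild result. In terms of measured quantities $\mu=F_\infty^2GM/c_*^2$, and the leading term is
\begin{equation}\label{light}
\theta=(1+\gamma c^2)\big[1+(\gamma+\gamma')c^2\big]\,\frac{4GM}{c_*^2b}.
\end{equation}
The enhancement factor $f_\infty F_\infty$ is the same as in Eq.~(\ref{more}).

Let $d_L$, $d_S$ and $d_{LS}$ be the observer--lens, observer--source and lens--source distances. An Einstein ring of angular radius $\alpha_E$ has $b=\alpha_Ed_L$ and $\theta=\alpha_Ed_S/d_{LS}$, whence
\begin{equation}
\alpha_E^2=f_\infty F_\infty\,\frac{4GM}{c_*^2}\,\frac{d_{LS}}{d_Ld_S}.
\end{equation}
The ring is enlarged by the deformation. Note that it measures only the product $f_\infty F_\infty M$, so a bound requires an independently known mass. For Stein~2051\,B, the lens used in~\cite{SS}, the deflection itself served to determine the mass~\cite{Sahu}. The Sun is free of this difficulty, and its most precise test is the time delay.

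To compute the delay, let $Z$ be the coordinate along the straight line from the emitter to the receiver. It is measured from the point nearest to the center, which lies at the distance $b$. We work to first order in $\mu$, so that $P=P_\infty(1+2\mu/R)$, $H_R=2\mu\mathcal E/R^2$ and $\sin\psi=b/R$. Using $\Lambda P^2/F=1-2/f+f/F$, we obtain from Eq.~(\ref{Xdot})
\begin{equation}
\frac{dZ}{d\tau}=c_*\bigg\{1+\frac{2\mu}{R}\Big[1-\frac{2}{F_\infty}+\Big(1-\frac{2}{f_\infty}+\frac{f_\infty}{F_\infty}\Big)\sin^2\psi\Big]\bigg\}.
\end{equation}
Equation~(\ref{real}) gives $R^2=F^2q_\parallel^2+f^2q_\perp^2$, with the components taken relative to $\vec P$. Both $f-1$ and $F-1$ are proportional to $\mathcal E^{-2}$, and therefore
\begin{equation}
\frac{dt}{d\tau}=1-H_R\frac{\partial R}{\partial\mathcal E}=1+\frac{4\mu}{R}\Big(1-\frac{\cos^2\psi}{F_\infty}-\frac{\sin^2\psi}{f_\infty}\Big).
\end{equation}
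The ratio of these expressions is
\[
\frac{dt}{dZ}=\frac1{c_*}\bigg[1+\frac{2\mu}{R}\Big(1-\frac{2\varepsilon+\varepsilon'}{F_\infty}\,\frac{b^2}{R^2}\Big)\bigg].
\]
After integration, the excess of the travel time over $(Z_2-Z_1)/c_*$ is
\begin{equation}\label{delay}
\Delta t=F_\infty^2\,\frac{2GM}{c_*^3}\bigg[\ln\frac{R_2+Z_2}{R_1+Z_1}-\frac{2\varepsilon+\varepsilon'}{F_\infty}\Big(\frac{Z_2}{R_2}-\frac{Z_1}{R_1}\Big)\bigg].
\end{equation}

The Cassini experiment measured the variation of $\Delta t$ with $b$ near solar conjunction, where $b\ll R_1,R_2$. The variation of the second term is then suppressed by $b^2/R_{1,2}^2$ and can be neglected. The coefficient of the logarithm is conventionally written as $(1+\gamma_{\rm PPN})GM/c_*^3$, so that
\begin{equation}
\gamma_{\rm PPN}-1=2(F_\infty^2-1)\geq4(\gamma+\gamma')c^2.
\end{equation}
The published value is $\gamma_{\rm PPN}-1=(2.1\pm2.3)\times10^{-5}$~\cite{Bertotti}. At three standard deviations we find
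\begin{equation}\label{bound}
(\gamma+\gamma')c^2\leq2.25\times10^{-5},\qquad \gamma+\gamma'\leq2.5\times10^{-22}\ \mathrm{s^2/m^2}.
\end{equation}
For $\gamma'=\gamma$ this is about $2700$ times smaller than the limit of~\cite{SS}. From Eqs.~(\ref{lmin}) and (\ref{mass}), the corresponding minimal lengths for the electron and for Mercury are
\begin{equation}\label{lengths}
\ell_{\min}^{(e)}\leq2.6\times10^{-15}\ \mathrm m,\qquad \ell_{\min}^{(\mathrm M)}\leq7.2\times10^{-69}\ \mathrm m.
\end{equation}
The values in~\cite{SS} are $1.35\times10^{-13}$~m and $3.71\times10^{-67}$~m. For an arbitrary ratio $\gamma'/\gamma$, the limits (\ref{lengths}) increase by at most the factor $\sqrt{3/2}$.

The precession limit of~\cite{Benczik}, also at three standard deviations, corresponds to $(2\gamma+\gamma')c^2<4.5\times10^{-4}$. Equation~(\ref{bound}) bounds the same combination by $4.5\times10^{-5}$. This factor of ten exceeds the gain of about two that MESSENGER ranging has since brought to the precession~\cite{Park}.

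Two qualifications should be kept in mind. First, the bound (\ref{bound}) rests on the extension (\ref{energy})--(\ref{Hrel}), including the choice of the time variable. Other couplings to gravity give other coefficients, an example being the deformation of the local-frame momentum in~\cite{Guo}. The results of Secs.~2 and 3 do not involve this assumption. Second, the limit of order $10^{-16}$~m for the electron from hydrogen spectroscopy~\cite{Stetsko} remains stronger than the gravitational one.

\section{Conclusion}

We have obtained the scattering angle of the Kepler problem with Kempf's brackets in exact form, Eqs.~(\ref{exact})--(\ref{elliptic}). At a given energy and impact parameter the deformation always reduces the deflection. At a given speed it increases the deflection of distant orbits, and the first-order correction changes sign at $e\approx2.79$. The formula of~\cite{SS} is recovered when auxiliary canonical variables are held fixed.

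The exact solution has features that are absent in perturbation theory. For $\beta>0$ the head-on deflection equals $\pi\beta/[3(\beta+\beta')]$, and there is a forbidden backward cone at every energy. A rainbow exists precisely when $E<E_c$, and it is unique.

For light we have proposed an extension in which the deformation parameters scale with the energy, so that the weak equivalence principle also covers photons. In this model a minimal length enlarges Einstein rings and increases the time delay. The Cassini result then gives $\gamma+\gamma'\leq2.5\times10^{-22}\ \mathrm{s^2/m^2}$. The deflection and the delay depend on different combinations of $\gamma$ and $\gamma'$, so measurements of both could in principle separate the two constants.

\end{document}
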